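\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\e}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\renewcommand{\P}{\mathbb{P}_{\theta}}
\newcommand{\E}{\mathbb{E}_{\theta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral tails for a perturbed lattice]
{An elementary derivation of the classical and quantum spectral tails for a randomly perturbed lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Short proofs are given for the theorems of Fukushima and Ueki on the integrated density of states of a randomly perturbed lattice near the bottom of the spectrum. Slowly decaying, rapidly decaying and negative single site potentials are all covered, and the explicit constants are recovered. The proofs rest on the min-max principle, the Poincar\'e inequality and the Chebyshev inequality. No Tauberian theorem, Wiener integral or pointwise bound on eigenfunctions is used. In the slowly decaying case, a positivity assumption on the potential is removed.
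\end{abstract}

\maketitle

\section{Introduction}
We study the random Schr\"odinger operator
\begin{equation}
 H_{\xi}=-h\Delta+V,\qquad V(x)=\sum_{q\in\Z^d}u(x-x_q),\qquad x_q=q+\xi_q,
\end{equation}
with the Dirichlet condition on the obstacles $x_q+K$. Here $h>0$, and $K\subset\R^d$ is compact, possibly empty. The hypotheses are those of Fukushima and Ueki \cite{FU10}: (i) the displacements $\xi_q$ are independent, with the common law
\begin{equation}
 \P(\xi_q\in dx)=\exp(-|x|^{\theta})\,dx/Z(d,\theta),\qquad \theta>0;
\end{equation}
(ii) $u\ge0$ is in the Kato class and, for some $C_0>0$ and $\alpha>d$,
\begin{equation}
 u(x)=C_0|x|^{-\alpha}(1+o(1))\quad\text{as }|x|\to\infty. \label{decay}
\end{equation}

Put $\Lambda_R=(-R/2,R/2)^d$, and let $N_{\xi,R}(\lambda)$ count the eigenvalues in $(-\infty,\lambda]$ of $H_\xi$ on $\Lambda_R\setminus\bigcup_q(x_q+K)$ with the Dirichlet condition. The integrated density of states is the nonrandom almost sure limit
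\begin{equation}
 N(\lambda)=\lim_{R\to\infty}R^{-d}N_{\xi,R}(\lambda). \label{ids}
\end{equation}
For its existence see \cite{CL90,FU10,KM82}. If \eqref{ids} is understood only at the continuity points of $N$, one may restrict $\lambda$ to these points throughout, since $N$ is monotone.

We write $f\asymp g$ if $f/g$ stays between two positive constants in the limit under consideration, and $f\sim g$ if $f/g\to1$. The two main theorems are as follows.

\begin{thm}\label{pastur}
Let $\kappa=(d+\theta)/(\alpha-d)$. For $d<\alpha\le d+2$, we have $\log N(\lambda)\asymp-\lambda^{-\kappa}$ as $\lambda\downarrow0$. For $d<\alpha<d+2$, we have more precisely
\begin{equation}
 \lim_{\lambda\downarrow0}\lambda^{\kappa}\log N(\lambda)
 =-\frac{\kappa^{\kappa}}{(\kappa+1)^{\kappa+1}}I^{\kappa+1},
\end{equation}
where
\[
 I=\int_{\R^d}dq\inf_{y\in\R^d}\Big(\frac{C_0}{|q+y|^{\alpha}}+|y|^{\theta}\Big).
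\]
\end{thm}

\begin{thm}\label{lifshitz}
Let $\alpha>d+2$ and $\mu=2(\alpha-2)/(d(\alpha-d))$. As $\lambda\downarrow0$,
\begin{align}
 \log N(\lambda)&\sim-\frac{\pi^{1+\theta}h^{(1+\theta)/2}}{(1+\theta)2^{\theta}}\,\lambda^{-(1+\theta)/2} &&(d=1),\label{lif1}\\
 \log N(\lambda)&\asymp-\lambda^{-1-\theta/2}\big(\log(1/\lambda)\big)^{-\theta/2} &&(d=2),\label{lif2}\\
 \log N(\lambda)&\asymp-\lambda^{-(d+\mu\theta)/2} &&(d\ge3).\label{lif3}
\end{align}
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{FU10}, except that the first is stated there under the extra assumption that $u$ is essentially bounded away from zero on every ball. Our purpose is to prove them by a simpler route.

For the Poisson model, the corresponding results go back to Pastur \cite{Pas77}, Donsker and Varadhan \cite{DV75} and Nakao \cite{Nak77}. For the perturbed lattice, Fukushima \cite{Fuk09} treated compactly supported potentials in $d\ge2$ by Sznitman's enlargement of obstacles \cite{Szn98}. The same technique yields a variational formula for the annealed survival probability when the displacements are lattice valued \cite{FU11}. In \cite{FU10}, Theorem \ref{pastur} and \eqref{lif1} are deduced from estimates of the Laplace transform of $N$ through Kasahara's Tauberian theorem \cite{Kas78}, and \eqref{lif1} also uses the Feynman--Kac formula and an eigenvalue estimate from \cite{Szn98}. The upper bounds in \eqref{lif2} and \eqref{lif3} are obtained there by classifying mesoscopic cubes, estimating the Neumann eigenvalue of each, and patching the estimates with an $L^\infty$ bound on the ground state.

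We work at a fixed energy throughout. A configuration has probability roughly $\exp(-\sum_q|\xi_q|^\theta)$, so the task is to find how large this sum must be to permit a state of energy $\lambda$. There are three simplifications. In Theorem \ref{pastur}, both bounds reduce to maximizing the function $w^\kappa(I-w)$, and this replaces the Tauberian theorem. In one dimension, the sharp eigenvalue bound follows by subtracting an affine function from the state. In higher dimensions, each point $x_q$ that has not moved far gives an upper bound for the mean of the state over one large box. Adding these bounds and applying the Poincar\'e inequality once finishes the estimate, with no subdivision of the box and no distinction between $d=2$ and $d\ge3$.

Several ingredients are borrowed. The use of Dirichlet--Neumann bracketing for spectral tails follows Kirsch and Martinelli \cite{KM83} and, for long range potentials, Kirsch and Simon \cite{KS86}. The length scales, the configurations in the lower bounds and the tail estimates for the displacements come from \cite{Fuk09,FU10}. The reading of the integrand of $I$ as an optimal displacement is explained in \cite{FU11}. The trial function in Subsection \ref{sub-lower} is of the ``crushed ice'' type \cite{RT75,FU10}. The Schwarz inequality along rays in Subsection \ref{sub-upper} is a classical device of Rauch \cite{Rau75}, used also in \cite{FU10} and \cite{SS18}. We prove all of these in the form needed.

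The same approach gives the third theorem of \cite{FU10}. Let $N^-$ be defined as in \eqref{ids} for the operator $-h\Delta-V$, with $K=\emptyset$.

\begin{thm}\label{negative}
Assume that $u$ is lower semicontinuous at $0$ and that $\sup u=u(0)<\infty$. Then
\begin{equation}
 \lim_{\lambda\downarrow-\infty}\frac{\log N^-(\lambda)}{|\lambda|^{1+\theta/d}}=-\frac{C_1}{u(0)^{1+\theta/d}},
 \qquad C_1=\frac{d^{1+\theta/d}}{(d+\theta)|S^{d-1}|^{\theta/d}},
\end{equation}
where $|S^{d-1}|$ is the area of the unit sphere.
\end{thm}

Sections \ref{sec-pastur}, \ref{sec-lifshitz} and \ref{sec-negative} contain the proofs of the three theorems in turn. Two routine lemmas used in all of them are stated at the start of Section \ref{sec-pastur} and proved in Section \ref{appendix}.

\section{Proof of Theorem \ref{pastur}}\label{sec-pastur}
We first fix notation for the whole paper. Functions are real valued, $B(x,r)$ is an open ball, $B(r)=B(0,r)$, and a \emph{cell} is a cube $j+(0,1)^d$ with $j\in\Z^d$. The letter $c$ denotes positive constants depending only on the model, which may change from one occurrence to the next. We fix $R_0\ge1$ such that $K\subset B(R_0)$ and
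\begin{equation}
 C_0|x|^{-\alpha}/2\le u(x)\le2C_0|x|^{-\alpha}\quad\text{for }|x|\ge R_0. \label{R0}
\end{equation}
For an open box $Q$, we set
\[
 \En_Q(\psi)=\int_Q\big(h|\nabla\psi|^2+V\psi^2\big),\qquad
 \lambda_1(Q)=\inf_{0\ne\psi\in H^1(Q)}\frac{\En_Q(\psi)}{\int_Q\psi^2}.
\]
Thus $\lambda_1(Q)$ is the lowest Neumann eigenvalue with the obstacles ignored. If $Q$ is a cube of side $L$ and $m$ is the mean of $\psi$ over $Q$, the Poincar\'e inequality reads
\begin{equation}
 \int_Q\psi^2-L^dm^2=\int_Q(\psi-m)^2\le\frac{L^2}{\pi^2}\int_Q|\nabla\psi|^2. \label{poincare}
\end{equation}

\begin{lem}\label{bracket}
Let $L\in2\N$.

{\upshape(i)} Let $0<\lambda<\pi^2h$, and tile $\R^d$ by bounded boxes with vertices in $\Z^d$. The tiling may be random. Call a cell \emph{bad} if the box $Q$ containing it satisfies $\lambda_1(Q)\le\lambda$. If every cell is bad with probability at most $p$, then $N(\lambda)\le p$. In particular,
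\begin{equation}
 N(\lambda)\le\P(\lambda_1(\Lambda_L)\le\lambda). \label{neumann}
\end{equation}

{\upshape(ii)} For any Lipschitz function $\psi\ne0$ with compact support in $\Lambda_L$ and any $\lambda\in\R$,
\[
 N(\lambda)\ge L^{-d}\,\P\big(\supp\psi\text{ meets no obstacle and }\En_{\Lambda_L}(\psi)\le\lambda\|\psi\|_2^2\big).
\]
This also holds for $N^-$, with $-V$ in place of $V$.
\end{lem}

\begin{lem}\label{cost}
{\upshape(i)} For finite $A\subset\Z^d$, $S\in\R$ and $0<\e<1$,
\[
 \log\P\Big(\sum_{q\in A}|\xi_q|^\theta\ge S\Big)\le-(1-\e)S+\frac{d\,\#A}{\theta}\log\frac1\e.
\]

{\upshape(ii)} Let $T\ge4R_0$ and $A=\Z^d\cap B(T)$, and choose any points $z_q\in\R^d$, $q\in A$. With probability at least
\[
 \exp\Big(-\sum_{q\in A}(|z_q-q|+1)^\theta-cT^d\Big),
\]
we have $|x_q-z_q|\le1$ for all $q\in A$ and, for all $|x|\le T/4$,
\[
 x\notin\bigcup_{q\notin A}(x_q+K),\qquad\sum_{q\notin A}u(x-x_q)\le cT^{d-\alpha}.
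\]
\end{lem}

The integrand of $I$ equals $\phi(|q|)$, where
\[
 \phi(p)=\min_{y\ge0}\big(C_0(p+y)^{-\alpha}+y^\theta\big),\qquad p\ge0.
\]
This function is positive, bounded, nonincreasing and at most $C_0p^{-\alpha}$. Hence $0<I<\infty$. The constant in the theorem will arise as $F(I)$, where
\begin{equation}
 F(v):=\max_{0\le w\le v}w^\kappa(v-w)=\frac{\kappa^\kappa}{(\kappa+1)^{\kappa+1}}v^{\kappa+1}. \label{F}
\end{equation}

\subsection{Upper estimate}

\begin{prop}\label{pastur-upper}
For every $\alpha>d$, we have $\varlimsup_{\lambda\downarrow0}\lambda^\kappa\log N(\lambda)\le-F(I)$.
\end{prop}

\begin{proof}
Fix $\e\in(0,1)$ and $L\in2\N$ with $L^d\ge2|B(R_0)|$. We claim that, for small $\lambda$,
\begin{equation}
 \lambda_1(\Lambda_L)\le\lambda\quad\Longrightarrow\quad\sum_{q\in\Z^d}C_0|x_q|^{-\alpha}\le(1+\e)\lambda. \label{classical}
\end{equation}
By \eqref{decay}, there is $R_1$ such that $C_0|z|^{-\alpha}\le(1+\e)u(x-z)$ for $x\in\Lambda_L$ and $|z|\ge R_1$. If $|x_q|\ge R_1$ for all $q$, the claim follows because $\lambda_1(\Lambda_L)$ is at least the infimum of $V$ on $\Lambda_L$. If $|x_q|<R_1$ for some $q$, then \eqref{R0} bounds $V$ below by a positive constant on $D=\Lambda_L\setminus B(x_q,R_0)$. Since $|D|\ge L^d/2$, any $\psi\in H^1(\Lambda_L)$ with mean $m$ satisfies
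\[
 L^dm^2\le4\int_D\psi^2+4\int_{\Lambda_L}(\psi-m)^2.
\]
By \eqref{poincare}, $\lambda_1(\Lambda_L)$ then exceeds a positive constant independent of $\xi$ and $\lambda$. So this case does not occur for small $\lambda$, and \eqref{classical} is proved.

Now fix $w\in(0,I)$ and $M>0$, and put $s=(w/\lambda)^{1/(\alpha-d)}$. By the definition of $\phi$,
\[
 |\xi_q|^\theta+s^{\alpha+\theta}C_0|x_q|^{-\alpha}\ge s^\theta\phi(|q|/s).
\]
We sum this over $A=\Z^d\cap B(Ms)$. The right side gives a Riemann sum, and $s^{\alpha+\theta}\lambda=ws^{d+\theta}$. Hence, by \eqref{classical}, $\lambda_1(\Lambda_L)\le\lambda$ implies
\[
 \sum_{q\in A}|\xi_q|^\theta\ge s^{d+\theta}\Big(\int_{B(M)}\phi(|q|)\,dq-(1+\e)w+o(1)\Big),
\]
with a nonrandom error term. Since $\#A=O(s^d)$ and $s^{d+\theta}=(w/\lambda)^\kappa$, \eqref{neumann} and Lemma \ref{cost}(i) give
\[
 \varlimsup_{\lambda\downarrow0}\lambda^\kappa\log N(\lambda)\le-(1-\e)w^\kappa\Big(\int_{B(M)}\phi(|q|)\,dq-(1+\e)w\Big).
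\]
Let $\e\downarrow0$ and $M\to\infty$, and optimize over $w$.
\end{proof}

\subsection{Lower estimate}
We open a hole by pushing the lattice points radially outward. The next proposition holds for all $\alpha>d$ and will also give the lower bound in \eqref{lif1}. Let $\lambda_B$ be the lowest Dirichlet eigenvalue of $-\Delta$ in $B(1)$.

\begin{prop}\label{hole}
Let $y:[0,\infty)\to[0,\infty)$ be bounded, piecewise continuous and compactly supported, and suppose that $0<\sigma<\inf_{p\ge0}(p+y(p))$. If
\begin{equation}
 a>\int_{\R^d}\frac{C_0\,dq}{(|q|+y(|q|)-\sigma)^{\alpha}},\qquad b=\int_{\R^d}y(|q|)^\theta dq, \label{ab}
\end{equation}
then
\begin{equation}
 \varliminf_{s\to\infty}s^{-d-\theta}\log N\Big(\frac{h\lambda_B}{\sigma^2s^2}+\frac{a}{s^{\alpha-d}}\Big)\ge-b. \label{hole-eq}
\end{equation}
\end{prop}

\begin{proof}
Fix $M\ge4\sigma$ with $\supp y\subset[0,M]$. We use Lemma \ref{cost}(ii) with $T=Ms$ and $z_q=q+sy(|q|/s)q/|q|$, where $q/|q|$ means any unit vector if $q=0$. By convergence of Riemann sums, the resulting event has probability at least $\exp(-(b+o(1))s^{d+\theta})$. On this event, for $|x|\le\sigma s$, $q\in A$ and $p=|q|/s$, we have
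\[
 |x-x_q|\ge s(p+y(p)-\sigma)-1,
\]
and $p+y(p)-\sigma$ is bounded away from zero. So for large $s$ the closed ball $\{|x|\le\sigma s\}$ meets no obstacle, and on this ball \eqref{decay} gives
\[
 V\le s^{d-\alpha}\Big(\int_{B(M)}\frac{C_0\,dq}{(|q|+y(|q|)-\sigma)^{\alpha}}+o(1)+cM^{d-\alpha}\Big).
\]
If $M$ was chosen large, this is eventually at most $as^{d-\alpha}$. Now apply Lemma \ref{bracket}(ii), with $\psi$ the Dirichlet ground state of $-\Delta$ in $B(\sigma s)$ and $L\asymp s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pastur}]
We choose $y$ to be a nearly optimal step function. Given $n\in\N$, on each interval $[j/n,(j+1)/n)\subset[0,n)$ let $y$ equal a minimizer in the definition of $\phi(j/n)$, and let $y=0$ on $[n,\infty)$. As $y(0)>0$, we have $\inf_p(p+y(p))>0$. Moreover,
\[
 \int_{\R^d}\Big(\frac{C_0}{(|q|+y(|q|))^{\alpha}}+y(|q|)^\theta\Big)dq
 \le\int_{\R^d}\phi\big((|q|-1/n)_+\big)dq+cn^{d-\alpha},
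\]
and the right side tends to $I$ by dominated convergence. Thus for any $\e>0$, taking $n$ large and then $\sigma$ small, we can satisfy \eqref{ab} with $a+b=I+\e$.

As $s\to\infty$, the argument $\lambda$ of $N$ in \eqref{hole-eq} runs through all small positive numbers. If $\alpha<d+2$, then $\lambda\sim as^{d-\alpha}$, and \eqref{F} gives
\[
 \varliminf_{\lambda\downarrow0}\lambda^\kappa\log N(\lambda)\ge-a^\kappa b\ge-F(I+\e).
\]
If $\alpha=d+2$, then $\lambda$ is a constant multiple of $s^{d-\alpha}$, so this lower limit is still finite. Letting $\e\downarrow0$ in the first case and using Proposition \ref{pastur-upper} in both, we obtain the theorem.
\end{proof}

\section{Proof of Theorem \ref{lifshitz}}\label{sec-lifshitz}
\subsection{One-dimensional case}
Let $d=1$ and $\alpha>3$. Formula \eqref{lif1} follows from the next two propositions, in which
\[
 C_2=\frac{\pi^{1+\theta}h^{(1+\theta)/2}}{(1+\theta)2^\theta}.
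\]

\begin{prop}
We have $\varlimsup_{\lambda\downarrow0}\lambda^{(1+\theta)/2}\log N(\lambda)\le-C_2$.
\end{prop}

\begin{proof}
Fix an integer $k\ge R_0+1$. Call $j\in\Z$ a \emph{cut} if $[j+k,j+k+1)$ contains some $x_q$. By \eqref{R0}, $V\ge c$ on $[j-1,j+1]$ for every cut $j$. Almost surely $|\xi_q|\le|q|/2$ for all but finitely many $q$, so the cuts tile $\R$ by bounded intervals.

Let $J=(j,j')$ be one of these intervals, let $l=j'-j$, and let $\psi\in H^1(J)$. Then
\[
 \psi(j)^2\le2\int_j^{j+1}(\psi^2+\psi'^2)\le c\,\En_J(\psi),
\]
and likewise at $j'$. Let $f$ be the affine function that agrees with $\psi$ at $j$ and $j'$. Since $\psi-f$ vanishes at both ends and $f'$ is the mean of $\psi'$, we have, in $L^2(J)$,
\[
 \|\psi-f\|_2\le\frac l\pi\|\psi'-f'\|_2\le\frac l\pi\|\psi'\|_2.
\]
Also $\|f\|_2^2\le cl\,\En_J(\psi)$. The triangle inequality therefore gives
\begin{equation}
 \lambda_1(J)^{-1/2}\le\frac{l}{\pi\sqrt h}+c\sqrt l. \label{gap}
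\end{equation}

Fix $\e\in(0,1)$ and put $n=\lfloor(1-\e)\pi\sqrt{h/\lambda}\rfloor$. For small $\lambda$, \eqref{gap} shows that $\lambda_1(J)\le\lambda$ forces $l\ge n+1$. So if the cell $(i,i+1)$ is bad, then for some integer $j\in[i-n,i]$ none of $j+1,\dots,j+n$ is a cut. By Lemma \ref{bracket}(i) and stationarity,
\[
 N(\lambda)\le(n+1)\,\P\big([0,n)\text{ contains no }x_q\big).
\]
On the last event,
\[
 \sum_{q=0}^n|\xi_q|^\theta\ge\sum_{q=0}^n\min(q,n-q)^\theta\sim\frac{n^{1+\theta}}{(1+\theta)2^\theta}.
\]
By Lemma \ref{cost}(i), the upper limit in question is at most $-(1-\e)^{2+\theta}C_2$. Let $\e\downarrow0$.
\end{proof}

\begin{prop}
We have $\varliminf_{\lambda\downarrow0}\lambda^{(1+\theta)/2}\log N(\lambda)\ge-C_2$.
\end{prop}

\begin{proof}
Apply Proposition \ref{hole} with $y(p)=(1-p)_+$ and $\sigma\in(0,1)$. Here $b=2/(1+\theta)$ and $\lambda_B=\pi^2/4$. Since $\alpha>3$, the argument of $N$ in \eqref{hole-eq} is $\lambda\sim h\pi^2/(2\sigma s)^2$. The lower limit is thus at least $-C_2\sigma^{-1-\theta}$. Let $\sigma\uparrow1$.
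\end{proof}

\subsection{Upper estimate for the multidimensional case}\label{sub-upper}
For the rest of this section, $d\ge2$ and $\alpha>d+2$. For large $R$, put
\[
 \rho=R^{2/(\alpha-d)},\qquad
 r=\begin{cases}R/\sqrt{\log R}&(d=2),\\ R^\mu&(d\ge3),\end{cases}\qquad
 g=\int_\rho^{2r}t^{1-d}\,dt.
\]
We use only the following properties, as $R\to\infty$:
\begin{equation}
 \rho\to\infty,\qquad \rho=o(r),\qquad r=o(R),\qquad \rho^{\alpha-d}=R^2\asymp r^dg. \label{scales}
\end{equation}
To check them, note that $2/(\alpha-d)<1$. For $d=2$ we have $g\asymp\log R$. For $d\ge3$ we have $r^d=R^2\rho^{d-2}$ and $g\asymp\rho^{2-d}$.

For $R=\lambda^{-1/2}$, the right sides of \eqref{lif2} and \eqref{lif3} are constant multiples of $-R^dr^\theta$. The order of this quantity is unchanged when $R$ is multiplied by a constant. Hence both formulas follow from Propositions \ref{multi-upper} and \ref{multi-lower} below. In their proofs, $L$ is an even integer in $[4R,5R]$.

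\begin{prop}\label{multi-upper}
There are $c_1,c_2>0$ such that $N(c_1R^{-2})\le\exp(-c_2R^dr^\theta)$ for large $R$.
\end{prop}

\begin{proof}
Let $A=\Z^d\cap B(R)$ and $G=\{q\in A:|\xi_q|\le r\}$. If $\#G<\#A/2$, then $\sum_{q\in A}|\xi_q|^\theta\ge r^\theta\#A/2$. By Lemma \ref{cost}(i), this has probability at most $\exp(-c_2R^dr^\theta)$. In view of \eqref{neumann}, it suffices to prove the deterministic implication
\begin{equation}
 \#G\ge\#A/2\quad\Longrightarrow\quad\lambda_1(\Lambda_L)\ge cR^{-2}. \label{key}
\end{equation}

Let $\psi\in H^1(\Lambda_L)$ have mean $m$, and let $q\in G$. Put $B_q=B(q,3r)$, so that $B(x_q,2r)\subset B_q\subset\Lambda_L$. The dilation $x'=x_q+(r/\rho)(x-x_q)$ maps the annulus $D_q=\{\rho<|x-x_q|<2\rho\}$ onto $\{r<|x'-x_q|<2r\}$. For smooth $\psi$ and $x\in D_q$, the Schwarz inequality along the ray with direction $\omega=(x-x_q)/|x-x_q|$ gives
\[
 (\psi(x')-\psi(x))^2\le g\int_\rho^{2r}|\nabla\psi(x_q+t\omega)|^2\,t^{d-1}dt.
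\]
We insert this into
\[
 m^2\le3\psi(x)^2+3(\psi(x')-\psi(x))^2+3(\psi(x')-m)^2
\]
and average over $x\in D_q$. The result is
\begin{equation}
 m^2\le c\Big(\rho^{-d}\int_{D_q}\psi^2+g\int_{B_q}|\nabla\psi|^2+r^{-d}\int_{B_q}(\psi-m)^2\Big), \label{one-point}
\end{equation}
which extends to all $\psi\in H^1(\Lambda_L)$ by density.

Now sum \eqref{one-point} over $q\in G$, a set of at least $cR^d$ sites. By \eqref{R0}, $\sum_{q\in G}1_{D_q}\le c\rho^\alpha V$. Counting lattice points, $\sum_{q\in G}1_{B_q}\le cr^d$. Therefore
\[
 R^dm^2\le c\int_{\Lambda_L}\big(\rho^{\alpha-d}V\psi^2+r^dg|\nabla\psi|^2+(\psi-m)^2\big).
\]
By \eqref{scales} and \eqref{poincare}, the right side is at most $cR^2\En_{\Lambda_L}(\psi)$. Hence
\[
 \int_{\Lambda_L}\psi^2=L^dm^2+\int_{\Lambda_L}(\psi-m)^2\le cR^2\En_{\Lambda_L}(\psi),
\]
which proves \eqref{key}.
\end{proof}

\subsection{Lower estimate for the multidimensional case}\label{sub-lower}

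\begin{prop}\label{multi-lower}
There are $c_3,c_4>0$ such that $N(c_3R^{-2})\ge\exp(-c_4R^dr^\theta)$ for large $R$.
\end{prop}

\begin{proof}
We gather the points into clusters at the sites of $\Gamma=8r\Z^d$. Apply Lemma \ref{cost}(ii) with $T=4R$ and with $z_q$ a point of $\Gamma$ nearest to $q$. Since $|z_q-q|\le cr$, the event has probability at least $\exp(-cR^dr^\theta)$. As trial function we take
\[
 \psi(x)=(1-|x|/R)_+\,\varphi(x),\qquad\varphi(x)=\frac1g\int_\rho^{\tau(x)}t^{1-d}\,dt,
\]
where $\tau(x)$ is the distance from $x$ to $\Gamma$, truncated to the interval $[\rho,2r]$.

We have $0\le\varphi\le1$, and $\varphi=1$ outside the disjoint balls $B(z,2r)$, $z\in\Gamma$. These fill at most a fraction $2^{-d}$ of each period cube, so $\|\psi\|_2^2\ge cR^d$. The integral of $|\nabla\varphi|^2$ over each ball is $|S^{d-1}|/g$, and at most $c(R/r)^d$ of the balls meet $B(R)$. By \eqref{scales},
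\[
 \int|\nabla\psi|^2\le cR^{d-2}+\frac{cR^d}{r^dg}\le cR^{d-2}.
\]
On our event, each $x_q$ with $q\in A$ is at distance at least $\rho-1\ge R_0$ from $\supp\psi$. So $\supp\psi$ meets no obstacle, and
\[
 \int V\psi^2\le\#A\int_{|x|\ge\rho-1}u(x)\,dx+cR^dT^{d-\alpha}\le cR^d\rho^{d-\alpha}=cR^{d-2}.
\]
Thus $\En_{\Lambda_L}(\psi)\le c_3R^{-2}\|\psi\|_2^2$, and Lemma \ref{bracket}(ii) applies.
\end{proof}

\section{Proof of Theorem \ref{negative}}\label{sec-negative}
Let $S_n$ be the minimum of $\sum_{q\in A}|q|^\theta$ over sets $A\subset\Z^d$ with $n$ elements. It is attained by $n$ sites nearest to the origin. These fill a ball of radius $s$ with $n\sim|S^{d-1}|s^d/d$, so
\begin{equation}
 S_n\sim\frac{|S^{d-1}|}{d+\theta}\,s^{d+\theta}\sim C_1n^{1+\theta/d}. \label{Sn}
\end{equation}
The theorem is the combination of the two propositions below.

\subsection{Upper estimate}

\begin{prop}
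As $\lambda\downarrow-\infty$, we have
\[
 \log N^-(\lambda)\le-(C_1+o(1))(|\lambda|/u(0))^{1+\theta/d}.
\]
\end{prop}

\begin{proof}
Let $W$ be the supremum of $V$ on $(0,1)^d$. The Neumann operator $-h\Delta-W$ on this cell has no eigenvalue in $(-\infty,\lambda]$ if $W<|\lambda|$, and at most $c(1+W)^{d/2}$ of them otherwise. Neumann bracketing into cells and Fatou's lemma give
\[
 N^-(\lambda)\le c\,\E\big[(1+W)^{d/2}:W\ge|\lambda|\big].
\]

Fix $\e\in(0,1)$, and write $c_\e$ for constants that may also depend on $\e$. Let $\nu$ be the number of sites $q$ with $|\xi_q|\ge(1-\e)|q|$. All other sites satisfy $|x_q|>\e|q|$. Since $u(x)\le c(1+|x|)^{-\alpha}$, it follows that $W\le u(0)\nu+c_\e$. By Lemma \ref{cost}(i), the site $q$ is counted in $\nu$ with probability at most $c_\e e^{-\beta|q|^\theta}$, where $\beta=(1-\e)^{1+\theta}$. Hence
\[
 \P(\nu\ge n)\le\sum_{\#A=n}\prod_{q\in A}c_\e e^{-\beta|q|^\theta}
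 \le e^{-(1-\e)\beta S_n}\prod_{q\in\Z^d}\big(1+c_\e e^{-\e\beta|q|^\theta}\big),
\]
and the last product converges. For large $|\lambda|$ we conclude that
\[
 N^-(\lambda)\le c_\e\sum_{n\ge(|\lambda|-c_\e)/u(0)}n^{d/2}e^{-(1-\e)\beta S_n}.
\]
Now use \eqref{Sn} and let $\e\downarrow0$.
\end{proof}

\subsection{Lower estimate}

\begin{prop}
As $\lambda\downarrow-\infty$, we have
\[
 \log N^-(\lambda)\ge-(C_1+o(1))(|\lambda|/u(0))^{1+\theta/d}.
\]
\end{prop}

\begin{proof}
Given $\e\in(0,u(0))$, choose $\delta\in(0,1)$ with $u\ge u(0)-\e$ on $B(2\delta)$. Fix $\psi\in C_0^\infty(B(\delta))$ with $\|\psi\|_2=1$, and put
\[
 n=\big\lceil(|\lambda|+h\|\nabla\psi\|_2^2)/(u(0)-\e)\big\rceil.
\]
Let $A$ be a set attaining $S_n$. If $x_q\in B(\delta)$ for all $q\in A$, then $\int(h|\nabla\psi|^2-V\psi^2)\le\lambda$. This event has probability at least
\[
 \prod_{q\in A}\frac{|B(\delta)|}{Z(d,\theta)}e^{-(|q|+1)^\theta}=\exp\big(-(1+o(1))S_n\big).
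\]
Apply Lemma \ref{bracket}(ii) with $L=2$, use \eqref{Sn}, and let $\e\downarrow0$.
\end{proof}

\section{Appendix}\label{appendix}
It remains to prove the two lemmas stated in Section \ref{sec-pastur}.

\begin{proof}[Proof of Lemma \ref{bracket}]
(i) Let $R\in2\N$. Take $\psi\ne0$ in the span of the eigenfunctions counted by $N_{\xi,R}(\lambda)$, and extend it by zero to $\R^d$. Suppose that $\psi$ has mean zero on every bad cell in $\Lambda_R$. Using \eqref{poincare} on the bad cells and $\lambda_1(Q)>\lambda$ on the remaining boxes, we get $\En_{\Lambda_R}(\psi)>\lambda\|\psi\|_2^2$, which is impossible. So $N_{\xi,R}(\lambda)$ is at most the number of bad cells in $\Lambda_R$. Its expectation is then at most $pR^d$, and Fatou's lemma gives $N(\lambda)\le p$. The tiling by the cubes $j+\Lambda_L$, $j\in L\Z^d$, gives \eqref{neumann} by stationarity.

(ii) Let $p$ be the probability in the statement. Divide $\Lambda_{kL}$ into $k^d$ integer translates of $\Lambda_L$, and let $X_k$ be the fraction of them in which the translated event occurs. The corresponding translates of $\psi$ have disjoint supports, so the min-max principle gives $N_{\xi,kL}(\lambda)\ge k^dX_k$. Since $0\le X_k\le1$ and $\E[X_k]=p$, Fatou's lemma applied to $1-X_k$ yields $L^dN(\lambda)\ge\E[\varlimsup_kX_k]\ge p$. The sign of the potential plays no role here.
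\end{proof}

\begin{proof}[Proof of Lemma \ref{cost}]
(i) A change of variables gives $\E[e^{(1-\e)|\xi_q|^\theta}]=\e^{-d/\theta}$. The assertion follows from independence and the Chebyshev inequality.

(ii) We require $|x_q-z_q|\le1$ for $q\in A$, and $|\xi_q|\le|q|/2$ for $q\notin A$. The requirement for $q\in A$ has probability at least $c\exp(-(|z_q-q|+1)^\theta)$. The remaining ones hold together with probability at least $\prod_{q\ne0}\P(|\xi_0|\le|q|/2)$. This is a positive constant, because each factor is positive and $\sum_q\P(|\xi_0|>|q|/2)<\infty$. Since $\#A\le cT^d$, we obtain the stated bound on the probability. Finally, if $|x|\le T/4$ and $q\notin A$, then $|x-x_q|\ge|q|/4\ge R_0$. Thus $x\notin x_q+K$ and, by \eqref{R0},
\[
 \sum_{q\notin A}u(x-x_q)\le c\sum_{|q|\ge T}|q|^{-\alpha}\le cT^{d-\alpha}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL90} R. Carmona and J. Lacroix, \emph{Spectral Theory of Random Schr\"odinger Operators}, Birkh\"auser, Boston, 1990.

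\bibitem{DV75} M. D. Donsker and S. R. S. Varadhan, \emph{Asymptotics for the Wiener sausage}, Comm. Pure Appl. Math. \textbf{28} (1975), 525--565.

\bibitem{Fuk09} R. Fukushima, \emph{Brownian survival and Lifshitz tail in perturbed lattice disorder}, J. Funct. Anal. \textbf{256} (2009), 2867--2893; arXiv:0807.2486.

\bibitem{FU10} R. Fukushima and N. Ueki, \emph{Classical and quantum behavior of the integrated density of states for a randomly perturbed lattice}, Ann. Henri Poincar\'e \textbf{11} (2010), 1053--1083; arXiv:1012.2508.

\bibitem{FU11} R. Fukushima and N. Ueki, \emph{Moment asymptotics for the parabolic Anderson problem with a perturbed lattice potential}, J. Funct. Anal. \textbf{260} (2011), 724--744; arXiv:1012.2507.

\bibitem{Kas78} Y. Kasahara, \emph{Tauberian theorems of exponential type}, J. Math. Kyoto Univ. \textbf{18} (1978), 209--219.

\bibitem{KM82} W. Kirsch and F. Martinelli, \emph{On the density of states of Schr\"odinger operators with a random potential}, J. Phys. A \textbf{15} (1982), 2139--2156.

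\bibitem{KM83} W. Kirsch and F. Martinelli, \emph{Large deviations and Lifshitz singularity of the integrated density of states of random Hamiltonians}, Comm. Math. Phys. \textbf{89} (1983), 27--40.

\bibitem{KS86} W. Kirsch and B. Simon, \emph{Lifshitz tails for periodic plus random potentials}, J. Statist. Phys. \textbf{42} (1986), 799--808.

\bibitem{Nak77} S. Nakao, \emph{On the spectral distribution of the Schr\"odinger operator with random potential}, Japan. J. Math. (N.S.) \textbf{3} (1977), 111--139.

\bibitem{Pas77} L. A. Pastur, \emph{The behavior of certain Wiener integrals as $t\to\infty$ and the density of states of Schr\"odinger equations with random potential}, Teoret. Mat. Fiz. \textbf{32} (1977), 88--95.

\bibitem{Rau75} J. Rauch, \emph{The mathematical theory of crushed ice}, in: Partial Differential Equations and Related Topics, Lecture Notes in Math. \textbf{446}, Springer, Berlin, 1975, 370--379.

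\bibitem{RT75} J. Rauch and M. Taylor, \emph{Potential and scattering theory on wildly perturbed domains}, J. Funct. Anal. \textbf{18} (1975), 27--59.

\bibitem{SS18} P. Stollmann and G. Stolz, \emph{Lower bounds for Dirichlet Laplacians and uncertainty principles}, arXiv:1808.04202.

\bibitem{Szn98} A.-S. Sznitman, \emph{Brownian Motion, Obstacles and Random Media}, Springer, Berlin, 1998.

\end{thebibliography}

\end{document}
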